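\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{$H^s$ versus $C^0$-weighted minimizers by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35A15}
\keywords{Fractional Laplacian, local minimizers, critical growth, truncation.}

\begin{document}

\begin{abstract}
Iannizzotto, Mosconi and Squassina showed that the energy of a semilinear fractional Dirichlet problem with at most critical growth has the same local minimizers in the $H^s$-topology and in a weighted $C^0$-topology. We give a short direct proof, by showing that a suitable truncation of an $H^s$-small perturbation does not increase the energy. The argument needs no H\"older estimates, iteration, compactness or Lagrange multipliers.
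\end{abstract}

\maketitle

\section{Introduction and main result}

\noindent
Throughout the paper $s\in(0,1)$, $N\ge 2$, and $\Omega\subset\R^N$ is a bounded domain of class $C^{1,1}$. Our subject is the energy of the Dirichlet problem
\begin{equation}\label{bvp}
\begin{cases}
(-\Delta)^s u=f(x,u) & \text{in }\Omega\\
u=0 & \text{in }\R^N\setminus\Omega,
\end{cases}
\end{equation}
where the operator is normalized by
\[
(-\Delta)^su=2\lim_{\eta\searrow0}L_\eta u,\qquad
L_\eta u(x):=\int_{\{|y|>\eta\}}\frac{u(x)-u(x+y)}{|y|^{N+2s}}\,dy.
\]
We assume only that $f:\Omega\times\R\to\R$ is a Carath\'eodory function and that, for some $a>0$ and $1\le q\le 2^*_s:=2N/(N-2s)$,
\begin{equation}\label{gc}
|f(x,t)|\le a(1+|t|^{q-1})\quad\text{for a.e.\ $x\in\Omega$ and all $t\in\R$.}
\end{equation}
The energy space is $X(\Omega):=\{u\in H^s(\R^N):\,u=0\text{ a.e.\ outside }\Omega\}$, with the norm $\|\cdot\|_X$ given by the inner product
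\[
\langle u,v\rangle_X:=\int_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy.
\]
On it we have the $C^1$ functional
\[
\Phi(u):=\frac{\|u\|_X^2}{2}-\int_\Omega F(x,u)\,dx,\qquad F(x,t):=\int_0^tf(x,\tau)\,d\tau.
\]
A \emph{weak solution} of \eqref{bvp} is a critical point of $\Phi$, that is, a function $u\in X(\Omega)$ with
\begin{equation}\label{weak}
\langle u,v\rangle_X=\int_\Omega f(x,u)v\,dx\quad\text{for all $v\in X(\Omega)$.}
\end{equation}
\vskip2pt
\noindent
For the classical Laplacian, Brezis \& Nirenberg \cite{BN} discovered that $C^1$-local minimizers of the energy are also $H^1$-local minimizers. In the fractional case one sets $\delta(x):={\rm dist}(x,\R^N\setminus\Omega)$ for $x\in\R^N$, and replaces $C^1$ with
\[
C^0_\delta(\overline\Omega):=\big\{u\in C^0(\overline\Omega):\,u/\delta^s\text{ extends continuously to }\overline\Omega\big\},\qquad\|u\|_{0,\delta}:=\|u/\delta^s\|_\infty.
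\]
Our purpose is to give an elementary proof of the following result of Iannizzotto, Mosconi \& Squassina \cite[Theorem 1.1]{IMS}.

\begin{thm}\label{main}
Under the assumptions above, for each $u_0\in X(\Omega)$ these two properties are equivalent:
\begin{itemize}
\item[$(i)$] for some $\rho>0$, one has $\Phi(u_0+v)\ge\Phi(u_0)$ whenever $v\in X(\Omega)\cap C^0_\delta(\overline\Omega)$ and $\|v\|_{0,\delta}\le\rho$;
\item[$(ii)$] for some $\eps>0$, one has $\Phi(u_0+v)\ge\Phi(u_0)$ whenever $v\in X(\Omega)$ and $\|v\|_X\le\eps$.
\end{itemize}
\end{thm}

\noindent
The substantial implication is $(i)\Rightarrow(ii)$. Its proof in \cite{IMS} is by contradiction and follows \cite{BN}. The energy is minimized on shrinking balls, and the minimizers solve equations with Lagrange multipliers. Moser iteration bounds them uniformly, and the H\"older estimate for $u/\delta^s$ of Ros-Oton \& Serra \cite[Theorem 1.2]{RS} makes them precompact in $C^0_\delta(\overline\Omega)$. Critical growth requires a further approximation of $\Phi$. Barrios, Colorado, Servadei \& Soria \cite{BCSS} treat power nonlinearities along similar lines. The later proof \cite{IMS2} for the fractional $p$-Laplacian, $p\ge2$, minimizes on balls of a Lebesgue space, after Brock, Iturriaga \& Ubilla \cite{BIU}. It also needs multipliers, iteration and boundary regularity, and we know of no earlier proof that avoids this scheme.
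\vskip2pt
\noindent
We compare energies directly. Given a small perturbation $v$, we truncate it at $\pm\rho\delta^s$ and write $v=w+z$, where $w$ is the truncated function. Then $(i)$ applies to $w$. Adding $z$ back lowers the potential terms by at most $M\|z\|_1+M\|z\|_{2^*_s}^{2^*_s}$ for some constant $M$, and raises the quadratic term by $\langle w,z\rangle_X+\|z\|_X^2/2$. The Sobolev inequality handles the second summands. The main point is that nonlocality handles the first ones: $\langle w,z\rangle_X\ge M\|z\|_1$ as soon as $v$ is small in $L^1$. The same computation covers subcritical and critical growth.
\vskip2pt
\noindent
Section \ref{s2} lists the standard facts we use and proves this inequality. Section \ref{s3} shows that weak solutions are bounded, which is needed only for $u_0$. Theorem \ref{main} is proved in Section \ref{s4}, and Section \ref{s5} comments on the scope of the method.

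\begin{rem}
To our knowledge, Lemma \ref{cut} and its use for Theorem \ref{main} are new. The known ideas behind each step are credited where they appear. Splitting a variation into a uniformly small part and a part with small support is familiar from the theory of sufficient conditions for strong minima, see e.g.\ Bayen, Bonnans \& Silva \cite{BBS}.
\end{rem}

\section{Preliminary results}\label{s2}

\noindent
After doubling $a$, condition \eqref{gc} holds with the critical exponent, so \emph{from now on $q=2^*_s$}. We write $t_+=\max\{t,0\}$, and $c,C$ stand for positive constants that may vary from line to line. We rely on four standard facts.
\begin{itemize}
\item[$(a)$] The Sobolev inequality $\|u\|_q^2\le S\|u\|_X^2$ holds on $X(\Omega)$, with $S=S(N,s)$ \cite[Theorem 6.5]{DPV}.
\item[$(b)$] The space $C^\infty_c(\Omega)$ is dense in $X(\Omega)$ \cite{FSV}.
\item[$(c)$] There is $R>0$ such that each point of $\partial\Omega$ lies on the boundary of an open ball of radius $R$ disjoint from $\Omega$ (see \cite{AKSZ}).
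\item[$(d)$] The function $t_+^s$ is $s$-harmonic on $(0,\infty)$ (see \cite{CRS} or \cite[Proposition 3.1]{RS}). Explicitly, this is the calculus identity
\[
\lim_{\eta\searrow0}I(\eta)=0,\qquad I(\eta):=\int_{\{|t|>\eta\}}\frac{1-(1+t)_+^s}{|t|^{1+2s}}\,dt.
\]
\end{itemize}
For $d>0$ and $y\in\R^N$ set $h_d(y):=(d+y_1)_+^s$. Polar coordinates and $(d)$ give
\begin{equation}\label{half}
L_\eta h_d(0)=\frac{1}{2d^s}\int_{\mathbb S^{N-1}}|\omega_1|^{2s}\,I\Big(\frac{\eta|\omega_1|}{d}\Big)\,d\omega\to0\quad\text{as $\eta\searrow0$,}
\end{equation}
uniformly for $d$ bounded away from $0$.
\vskip2pt
\noindent
The next lemma rests on the following observation: a function which touches $\rho\delta^s$ from below, and is small in $L^1$, has a large fractional Laplacian at the contact point. Exploiting the gap between a function and a barrier in this way is an idea from Silvestre's proof of H\"older estimates \cite{S}. The comparison of $\delta^s$ with a half-space solution is a one-sided version of computations by Ros-Oton \& Serra, see \cite{RS} and \cite[Proposition 2.3]{RS2}.

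\begin{lem}\label{cut}
For all $\rho,M>0$ there is $\sigma>0$ with the following property. If $v\in C^\infty_c(\Omega)$, $\|v\|_1\le\sigma$, and
\begin{equation}\label{split}
w:=\max\big\{-\rho\delta^s,\min\{v,\rho\delta^s\}\big\},\qquad z:=v-w,
\end{equation}
then $w,z\in X(\Omega)\cap C^0_\delta(\overline\Omega)$ and
\[
\langle w,z\rangle_X\ge M\|z\|_1.
\]
\end{lem}

\begin{proof}
Since $\delta^s$ is locally Lipschitz in $\Omega$, both $w$ and $z$ are Lipschitz with compact support in $\Omega$. Hence they lie in $X(\Omega)\cap C^0_\delta(\overline\Omega)$. By dominated convergence and the symmetry of the kernel,
\begin{equation}\label{parts}
\langle w,z\rangle_X=2\lim_{\eta\searrow0}\int_\Omega z\,L_\eta w\,dx.
\end{equation}
Fix $x$ with $z(x)>0$ and put $d=\delta(x)>0$, so that $w(x)=\rho d^s=\rho h_d(0)$. Let $B_R(\xi)$ be the ball given by $(c)$ at a boundary point nearest to $x$. It touches $B_d(x)$ from outside, so after a rotation $x-\xi=(R+d)e_1$. For every $y\in\R^N$,
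\[
|x+y-\xi|=\sqrt{(R+d)^2+2(R+d)y_1+|y|^2}\le R+d+y_1+\frac{|y|^2}{2R}.
\]
As $\delta\le{\rm dist}(\cdot,B_R(\xi))$, we get for $y_1\ne-d$
\begin{equation}\label{near}
\frac{w(x+y)}{\rho}\le\Big(d+y_1+\frac{|y|^2}{2R}\Big)_+^s\le h_d(y)+\frac{|y|^2}{2R}\,|d+y_1|^{s-1}.
\end{equation}
Here we used $(t+b)_+^s\le t_+^s+b|t|^{s-1}$ for $b\ge0$ and $t\ne0$. For $t>0$ this follows from concavity. For $t<0$ the left side vanishes unless $b>|t|$, in which case it is at most $b^s\le b|t|^{s-1}$.

Let $0<\eta<r\le1$. We apply \eqref{near} for $|y|\le r$, and the bounds $h_d(y)\ge(y_1)_+^s$ and $w\le|v|$ for $|y|>r$:
\begin{align*}
L_\eta w(x)-\rho L_\eta h_d(0)&=\int_{\{|y|>\eta\}}\frac{\rho h_d(y)-w(x+y)}{|y|^{N+2s}}\,dy\\
&\ge\rho\int_{\{|y|>r\}}\frac{(y_1)_+^s}{|y|^{N+2s}}\,dy-\frac{\rho}{2R}\int_{B_1(0)}\frac{|d+y_1|^{s-1}}{|y|^{N+2s-2}}\,dy-\frac{\|v\|_1}{r^{N+2s}}.
\end{align*}
The first integral in the last line equals $cr^{-s}$ by scaling. The second is bounded independently of $d$. Indeed, let $\gamma(y)=|y_1|^{s-1}|y|^{2-N-2s}$. Where $|d+y_1|\ge|y_1|$, the integrand is at most $\gamma(y)$. Elsewhere $|y+de_1|<|y|<1$, and the integrand is at most $\gamma(y+de_1)$. So the integral does not exceed
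\[
2\int_{B_1(0)}\gamma\,dy=\frac{2}{1-s}\int_{\mathbb S^{N-1}}|\omega_1|^{s-1}\,d\omega<\infty.
\]
Thus, with $c,C$ depending only on $N,s,R$,
\[
L_\eta w(x)\ge\rho L_\eta h_d(0)+\rho(cr^{-s}-C)-r^{-N-2s}\|v\|_1.
\]
Choose $r$ so small that $\rho(cr^{-s}-C)\ge M+1$, and set $\sigma=r^{N+2s}$. These choices do not depend on $v$ or $x$. Since $\delta$ is bounded away from $0$ on the support of $v$, \eqref{half} shows that $L_\eta w\ge M/2$ on $\{z>0\}$ for all small $\eta$. The same argument for $-v$ gives $L_\eta w\le-M/2$ on $\{z<0\}$. The assertion now follows from \eqref{parts}.
\end{proof}

\section{Boundedness of weak solutions}\label{s3}

\noindent
The following fact is obtained in \cite[Theorem 3.2]{IMS} by Moser iteration. A single test function is enough if one keeps the interaction between the parts of $u$ above and below a given level. This term is exploited by Caffarelli, Chan \& Vasseur \cite{CCV} and by Cozzi \cite{Co}. Arora \& Jarohs \cite[Theorem 1.2]{AJ} have recently used it to prove boundedness without iteration, for general kernels and critical growth. The short proof below is based on the same mechanism as theirs, and \eqref{mass} is a form of \cite[Lemma 6.1]{DPV}.

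\begin{lem}\label{bdd}
Every weak solution $u\in X(\Omega)$ of \eqref{bvp} belongs to $L^\infty(\Omega)$.
\end{lem}

\begin{proof}
Since $-u$ solves a problem of the same type, it suffices to bound $u$ from above. Suppose that $E_k=\{u>k\}$ has positive measure for every $k\ge1$, and set
\[
z_k=(u-2k)_+\in X(\Omega)\setminus\{0\},\qquad\zeta_k=(2k-u)_+,\qquad\theta_k=k^q|E_k|.
\]
Both $\theta_k$ and $\|z_k\|_q^q$ are at most $\int_{E_k}|u|^q\,dx$, so they tend to $0$ as $k\to\infty$. From $u=2k+z_k-\zeta_k$ and $z_k\zeta_k=0$ we obtain
\[
\langle u,z_k\rangle_X=\|z_k\|_X^2+2\int_{\R^{2N}}\frac{z_k(x)\zeta_k(y)}{|x-y|^{N+2s}}\,dx\,dy.
\]
Choose $r$ with $|B_r(0)|=2|E_k|$. For every $x$ we have $\zeta_k\ge k$ on at least half of $B_r(x)$. Since $2sq/N=q-2$, this gives
\begin{equation}\label{mass}
\int_{\R^N}\frac{\zeta_k(y)}{|x-y|^{N+2s}}\,dy\ge\frac{k|E_k|}{r^{N+2s}}=ck|E_k|^{-2s/N}=c\,\theta_k^{-2s/N}k^{q-1}.
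\end{equation}
On $\{z_k>0\}$, \eqref{gc} yields $|f(x,u)|\le C(z_k^{q-1}+k^{q-1})$. Testing \eqref{weak} with $z_k$ and using $(a)$, we find
\[
\|z_k\|_X^2+c\,\theta_k^{-2s/N}k^{q-1}\|z_k\|_1\le CS\|z_k\|_q^{q-2}\|z_k\|_X^2+Ck^{q-1}\|z_k\|_1,
\]
with $c,C$ independent of $k$. For large $k$, each term on the left is strictly greater than the corresponding term on the right. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\noindent
Under either $(i)$ or $(ii)$, the function $t\mapsto\Phi(u_0+t\varphi)$ has a local minimum at $0$ for every $\varphi\in C^\infty_c(\Omega)$. By $(b)$, $u_0$ is then a weak solution. As in \cite{BN,IMS}, we move it to the origin: by \eqref{weak}, for all $v\in X(\Omega)$,
\[
\Psi(v):=\Phi(u_0+v)-\Phi(u_0)=\frac{\|v\|_X^2}{2}-\int_\Omega G(x,v)\,dx,
\]
where
\[
G(x,t):=\int_0^t\big(f(x,u_0(x)+\tau)-f(x,u_0(x))\big)\,d\tau.
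\]
\vskip4pt
\noindent
{\bf Proof that $(i)$ implies $(ii)$.}
Lemma \ref{bdd} shows that $u_0$ is bounded. Hence \eqref{gc} provides $M>0$ such that, for a.e.\ $x\in\Omega$,
\begin{equation}\label{incr}
|G(x,t+\tau)-G(x,t)|\le M(|\tau|+|\tau|^q)\quad\text{whenever $|t|\le\rho\|\delta\|_\infty^s$ and $\tau\in\R$.}
\end{equation}
Let $\sigma$ be given by Lemma \ref{cut} for these $\rho$ and $M$. By $(a)$, the set
\[
U:=\big\{v\in X(\Omega):\ \|v\|_1<\sigma,\ \ MS\|v\|_q^{q-2}<1/2\big\}
\]
is an open neighborhood of $0$ in $X(\Omega)$. Take $v\in U\cap C^\infty_c(\Omega)$ and write $v=w+z$ as in \eqref{split}. Then $\|w\|_{0,\delta}\le\rho$, so $\Psi(w)\ge0$ by $(i)$. Moreover, \eqref{incr} gives
\[
\Psi(v)-\Psi(w)\ge\Big(\langle w,z\rangle_X-M\|z\|_1\Big)+\Big(\frac{\|z\|_X^2}{2}-M\|z\|_q^q\Big).
\]
The first bracket is nonnegative by Lemma \ref{cut}. So is the second, because $|z|\le|v|$ and $(a)$ imply $M\|z\|_q^q\le MS\|v\|_q^{q-2}\|z\|_X^2$. Therefore $\Psi(v)\ge0$. By $(b)$ and the continuity of $\Psi$, we have $\Psi\ge0$ on all of $U$, which proves $(ii)$.
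\vskip4pt
\noindent
{\bf Proof that $(ii)$ implies $(i)$.}
By \eqref{gc} and the integrability of $|u_0|^{q-1}$, there is $C>0$ such that
\[
\Psi(v)\ge\frac{\|v\|_X^2}{2}-C\|v\|_\infty\quad\text{for all $v\in X(\Omega)$ with $\|v\|_\infty\le1$.}
\]
Choose $\rho>0$ with $\rho\|\delta\|_\infty^s\le\min\{1,\eps^2/(2C)\}$, and let $v\in X(\Omega)\cap C^0_\delta(\overline\Omega)$ satisfy $\|v\|_{0,\delta}\le\rho$. If $\|v\|_X>\eps$, the last inequality gives $\Psi(v)\ge0$. If $\|v\|_X\le\eps$, then $\Psi(v)\ge0$ by $(ii)$.
\qed

\section{Final comments and open questions}\label{s5}

\noindent
The proof gives slightly more than Theorem \ref{main}. The regularity of $\partial\Omega$ enters only through $(b)$ and $(c)$. The theorem therefore holds in every bounded Lipschitz domain with a uniform exterior ball condition, and in particular in every bounded convex domain. Also, $(i)$ is applied only to Lipschitz perturbations with compact support, while minimality is obtained for all $v\in X(\Omega)$ that are small in $L^{2^*_s}(\Omega)$. For $C^{1,1}$ domains, this last improvement is implicit in \cite{IMS2}.
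\vskip2pt
\noindent
Lemma \ref{cut} is a nonlocal phenomenon. For $s=1$ its left side would be $\rho\int_\Omega\nabla\delta\cdot\nabla|z|\,dx$, which vanishes when $v$ is supported in a region where $\delta$ is affine. So the argument does not reprove the theorem of \cite{BN}.
\vskip2pt
\noindent
Finally, we used that the leading term of $\Phi$ is quadratic, both to move $u_0$ to the origin and to expand $\|w+z\|_X^2$. We do not know whether a truncation argument can also remove the boundary regularity theory from the result of \cite{IMS2} on the fractional $p$-Laplacian.

\end{document}
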